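\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the structure theorem\\ for group-labeled immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McCarty, McFarland, and Wollan described the structure of graphs labeled by a finite group $\Gamma$ which do not immerse a given $\Gamma$-labeled graph. We give a short proof of their theorem whose only outside ingredients are the theorems of Menger and of Gomory and Hu. The proof also lowers the dependence on $|\Gamma|$ from quasipolynomial to quadratic, which answers a question of theirs.
\end{abstract}

\section{Introduction}

In a \emph{$\Gamma$-labeled graph}, crossing an edge in one direction contributes an element of the group $\Gamma$, and crossing it in the other direction contributes the inverse. An \emph{immersion} of one such graph in another represents vertices by distinct vertices, and edges by edge-disjoint trails with the correct ends and labels. McCarty, McFarland, and Wollan~\cite{MMW} proved the following theorem. Its precise form, slightly strengthened, is Theorem~\ref{thm:main}.

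\begin{thm}[Informal statement]
Let $\Gamma$ be a finite group, and let $H$ be a $\Gamma$-labeled graph with $n$ vertices, each incident to at most $k$ edges. Every $2$-edge-connected $\Gamma$-labeled graph with no immersion of $H$ can be split along edge-cuts of size at most $t=t(k,n,|\Gamma|)$ into pieces of two kinds: those with few vertices of large degree, and those in which, after shifting, all but $t$ edges have labels in a proper subgroup.
\end{thm}

The bound in~\cite{MMW} is $t=4kn|\Gamma|^{6+\lfloor\log_2|\Gamma|\rfloor}$, and its authors ask whether the parameters can be made polynomial in $k$, $n$, and $|\Gamma|$. We give a simpler proof, and it shows that $t=20kn|\Gamma|^2$ suffices. The theorem has since been applied to full immersions~\cite{EMMPW}, where it is quoted with the original bound. We know of no earlier proof besides the one in~\cite{MMW}. The unlabeled case is due to DeVos, McDonald, Mohar, and Scheide~\cite{DMMS} and to Wollan~\cite{Wollan}, and the case of odd immersions is due to Churchley and Mohar~\cite{CM}.

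The proof in~\cite{MMW} has three stages. It first derives a packing/covering theorem for circuits from the min-max theorems of Pap~\cite{Pap} and Gallai~\cite{Gallai}; the former generalizes a theorem of Chudnovsky et al.~\cite{CGGGLS}. It then builds a sequence of immersed ``flowers'' along a chain of subgroups, losing a factor of $2|\Gamma|$ at each step. Finally it uncrosses the resulting cuts and constructs the decomposition by induction. We keep the plan of packing circuits labeled outside a subgroup, proving a local theorem, and uncrossing, but we replace each of the three arguments.

The main change is in the middle stage. Lemma~\ref{lem:reroute} says that any $m$ edge-disjoint trails can be rerouted, \emph{keeping their ends and labels}, so as to miss one of any $2m|\Gamma|+1$ edge-disjoint circuits at a vertex. The freed circuit can then be attached to one of the trails. There are still only $m$ trails, so the step can be repeated indefinitely at no cost, and neither flowers nor a chain of subgroups are needed. The idea of rerouting at a first contact comes from~\cite[Lemma~4.3]{MMW} and from Ibrahimpur and Swamy~\cite{IS}, who use three first contacts on one odd trail. In those arguments the label or the ends of a trail may change. We preserve both by applying the pigeonhole principle in~$\Gamma$.

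For the first stage, Lemma~\ref{lem:packing} obtains the required cut directly from Menger's theorem. Its statement is implicit in~\cite{MMW}, with the constant $4$ in place of our $5$; our contribution is the elementary proof. It uses an extremal ``frame'', a general method discussed by Bruhn, Heinlein, and Joos~\cite{BHJ}. For earlier dualities concerning odd trails, see~\cite{CM,CMW,IS}. In the last stage we uncross by posimodularity, as in~\cite[Lemma~5.4]{MMW}, and then read the decomposition off a Gomory--Hu tree, as in~\cite{DMMS}. The device of routing all edges of $H$ through one vertex is from~\cite{DMMS,Wollan}.

Section~\ref{sec:prelim} contains the definitions and the precise statement. Sections~\ref{sec:packing}, \ref{sec:trails}, and~\ref{sec:structure} carry out the three stages in order.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite, and loops and parallel edges are allowed. For $A\subseteq V(G)$, let $\delta(A)$ and $E(A)$ be the sets of edges with exactly one end and with both ends in $A$, respectively, and put $d(A)=d_G(A)=|\delta(A)|$. The \emph{degree} of a vertex $v$ is $d(\{v\})$. Counting edges gives the standard inequalities
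\begin{align}
d(A\cap B)+d(A\cup B)&\le d(A)+d(B),\label{eq:sub}\\
d(A\setminus B)+d(B\setminus A)&\le d(A)+d(B).\label{eq:posi}
\end{align}
For distinct vertices $u$ and $v$, let $\lambda(u,v)=\lambda_G(u,v)$ be the minimum of $d(A)$ over all sets $A$ containing exactly one of them.

A \emph{trail} is a walk $v_0\vec e_1v_1\dots\vec e_\ell v_\ell$ along oriented edges which uses no edge twice. Its \emph{ends} are its \emph{tail} $v_0$ and its \emph{head} $v_\ell$. Its \emph{internal vertices} are $v_1,\dots,v_{\ell-1}$, so an end may also be internal. We allow \emph{trivial} trails, with $\ell=0$. A \emph{circuit at $x$} is a nontrivial trail from $x$ to $x$. We write $PQ$ for concatenation and $P^{-1}$ for reversal.

We use two classical theorems. The first follows from the usual edge version of Menger's theorem by adding a sink with one edge to each $z_i$.

\begin{thm}[Menger~\cite{Menger}]
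\label{thm:menger}
Let $x,z_1,\dots,z_m$ be vertices of a graph $G$, not necessarily distinct. If $d(A)\ge|\{i:z_i\in A\}|$ for all $A\subseteq V(G)\setminus\{x\}$, then there are edge-disjoint paths $P_1,\dots,P_m$ with $P_i$ from $x$ to $z_i$.
\end{thm}

\begin{thm}[Gomory and Hu~\cite{GH}]
\label{thm:GH}
For every graph $G$ there is a tree $F$ on $V(G)$ with the following property. Give each edge $f$ of $F$ the weight $d_G(A)$, where $A$ is the vertex set of a component of $F-f$. Then for all distinct $u$ and $v$, the least weight on the path of $F$ from $u$ to $v$ equals $\lambda_G(u,v)$.
\end{thm}

\subsection{Labels and immersions}

The definitions in the rest of this section follow~\cite{MMW}. A \emph{$\Gamma$-labeled graph} $(G,\gamma)$ assigns mutually inverse elements of $\Gamma$ to the two orientations of each edge of $G$. The \emph{label} $\gamma(P)$ of a trail $P$ is the ordered product of the labels of its oriented edges. To \emph{shift} at a vertex $v$ by $\alpha\in\Gamma$, multiply the label of every oriented edge with tail $v$ by $\alpha$ on the left, and of every oriented edge with head $v$ by $\alpha^{-1}$ on the right. This preserves the label of every trail which does not have $v$ as an end. A \emph{shifting} of $\gamma$ is the result of a sequence of shifts.

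An \emph{immersion} of $(H,\gamma_H)$ in $(G,\gamma)$ consists of a shifting $\gamma'$ of $\gamma$, an injection $\varphi\colon V(H)\to V(G)$, and edge-disjoint nontrivial trails in $G$, one for each edge of $H$. If an edge of $H$ is oriented from $u$ to $v$ and has label $g$, then its trail, suitably directed, must run from $\varphi(u)$ to $\varphi(v)$ and have $\gamma'$-label $g$.

\subsection{The structure theorem}

A \emph{tree-cut decomposition} $(T,\mathscr B)$ of $G$ is a tree $T$ together with a partition $\mathscr B$ of $V(G)$ into possibly empty \emph{bags}, one for each node of $T$. Each edge of $T$ divides the bags into two groups and so defines an edge-cut of $G$. The \emph{adhesion} is the largest size of these cuts. The \emph{torso} of the bag at a node $w$ is obtained from $G$ by shrinking, for each component of $T-w$, the union of its bags to one \emph{new vertex}.

A \emph{certificate} for $B\subseteq V(G)$ is a pair $(X,\gamma')$, where $\delta(B)\subseteq X\subseteq\delta(B)\cup E(B)$ and $\gamma'$ is a shifting of $\gamma$ under which the labels on $E(B)\setminus X$ generate a proper subgroup of $\Gamma$. Its \emph{value} is $d(B)+2|X\cap E(B)|$.

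\begin{thm}
\label{thm:main}
Let $\Gamma$ be a finite group, and let $k,n,t$ be positive integers with
\[
t\ge 4kn|\Gamma|(5|\Gamma|-4).
\]
Let $(H,\gamma_H)$ be a $\Gamma$-labeled graph with $n$ vertices, each incident to at most $k$ edges, and let $(G,\gamma)$ be a $2$-edge-connected $\Gamma$-labeled graph with no immersion of $(H,\gamma_H)$. Then there are a shifting $\gamma'$ of $\gamma$ and a tree-cut decomposition of $G$ of adhesion at most $t$ in which every bag $B$
\begin{enumerate}
\item has at most $n$ vertices, or
\item has a certificate $(X,\gamma')$ of value at most $t$.
\end{enumerate}
\end{thm}

This contains~\cite[Theorem~2.1]{MMW}. That theorem takes $t=4kn|\Gamma|^{6+\lfloor\log_2|\Gamma|\rfloor}$, which is allowed here because $|\Gamma|^5\ge 5|\Gamma|-4$. Its second outcome is the same as ours. Its first outcome asks that the torso of $B$ have at most $n|\Gamma|$ vertices of degree greater than $t$, none of them new. This follows from ours, since the degree of a new vertex is at most the adhesion.

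\section{Packing circuits at a vertex}
\label{sec:packing}

In this section we turn a maximum packing of circuits into a certificate. We grow a subgraph around the root which is labeled in the subgroup, and in which the ends of what remains of the circuits can be linked to the root with one path to spare.

\begin{lemma}
\label{lem:packing}
Let $(G,\gamma)$ be a $2$-edge-connected $\Gamma$-labeled graph, let $x\in V(G)$, and let $\Lambda$ be a proper subgroup of $\Gamma$. Let $r$ be the maximum number of edge-disjoint circuits at $x$ with labels outside $\Lambda$. Then some set containing $x$ has a certificate of value at most $5r$.
\end{lemma}

\begin{proof}
Under a given labeling, call a trail or an edge \emph{active} if its label is outside $\Lambda$. A \emph{frame} consists of a shifting $\gamma'$ of $\gamma$ obtained without shifting at $x$, a subgraph $Z$ which contains $x$ and has no active edges, and active trails $M_1,\dots,M_r$ with ends in $V(Z)$, such that $Z,M_1,\dots,M_r$ are edge-disjoint and
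\begin{equation}
\label{eq:frame}
d_Z(A)\ge\mu(A)+1\qquad\text{for every nonempty }A\subseteq V(Z)\setminus\{x\}.
\end{equation}
Here activity refers to $\gamma'$, and $\mu(A)$ is the number of the $2r$ ends of $M_1,\dots,M_r$ which lie in $A$. The $r$ circuits form a frame in which $Z$ is the single vertex $x$. Choose a frame with the total length of the $M_i$ minimum, and subject to this with $|E(Z)|$ maximum. Call an edge \emph{unused} if it is in none of $Z,M_1,\dots,M_r$.

Call a set $A$ \emph{tight} if it attains equality in~\eqref{eq:frame}, and call the maximal tight sets \emph{pockets}. By~\eqref{eq:sub} and~\eqref{eq:frame}, the union of two intersecting tight sets is tight. So the pockets are disjoint.

\begin{claim}
\label{cl:augment}
Suppose that $r+1$ edge-disjoint active trails avoid $E(Z)$, and that their ends, with multiplicity, are those of $M_1,\dots,M_r$ together with $u,v\in V(Z)$, where possibly $u=v$. Then some pocket contains both $u$ and $v$.
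\end{claim}

Otherwise $d_Z(A)\ge\mu(A)+2$ whenever a set $A$ in~\eqref{eq:frame} contains both $u$ and $v$. Theorem~\ref{thm:menger} then gives edge-disjoint paths in $Z$ from $x$ to all $2r+2$ ends. These paths have labels in $\Lambda$, so they extend the trails to $r+1$ edge-disjoint active circuits at $x$. As we did not shift at $x$, this contradicts the definition of $r$.

\begin{claim}
\label{cl:unused}
An unused edge with an end in $V(Z)$ has both ends in one pocket.
\end{claim}

Let $e=uv$ be unused, with $u\in V(Z)$. If $v\notin V(Z)$, shift at $v$ so that $e$ has label $1$, and add $v$ and $e$ to $Z$. If $v\in V(Z)$ and $e$ is inactive, add $e$ to $Z$. Either step gives a frame with the same trails and a larger $Z$. Hence $v\in V(Z)$ and $e$ is active, and Claim~\ref{cl:augment} applies to $M_1,\dots,M_r,e$.

\begin{claim}
\label{cl:internal}
If $M_i$ has internal vertices in $V(Z)$, then they all lie in one pocket.
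\end{claim}

Let $S$ be the part of $M_i$ from its tail $a$ to its first internal visit to $V(Z)$, say at $u$. Let $S'$ be the part from its last internal visit to $V(Z)$, say at $v$, to its head $b$.

We first show that some active trail $L$ from $a$ to $u$ uses only edges of $S$. Suppose not, and write $M_i=SN$. Then $S$ is inactive, so $N$ is active. Take a path $R$ from $a$ to $u$ using only edges of $S$, trivial if $a=u$. It is inactive and has no internal vertex in $V(Z)$. Shift at its internal vertices so that all its edges except the last have label $1$; then none of its edges is active. Now add $R$ to $Z$ and replace $M_i$ by $N$. To check~\eqref{eq:frame}, suppose first that $A$ meets the old $V(Z)$. Then $\mu(A)$ increases, by one, only if $u\in A$ and $a\notin A$, and in that case $R$ adds an edge to the cut. If instead $A$ misses the old $V(Z)$, then $\mu(A)=0$ and an edge of $R$ leaves $A$. So we have a frame of smaller total length, a contradiction.

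Thus $L$ exists, and by symmetry some active trail $L'$ from $v$ to $b$ uses only edges of $S'$. Apply Claim~\ref{cl:augment} with $L,L'$ in place of $M_i$: some pocket $K$ contains $u$ and $v$. Now split $M_i=M'M''$ at any internal visit to a vertex $w\in V(Z)$. At least one of $M',M''$ is active. Apply Claim~\ref{cl:augment} with $M',L'$ or with $L,M''$, respectively, in place of $M_i$. It shows that $w$ shares a pocket with $v$ or with $u$, so $w\in K$. This proves Claim~\ref{cl:internal}.

\medskip
Every pocket $K$ contains a vertex of some $M_i$, since otherwise Claim~\ref{cl:unused} gives $d_G(K)=d_Z(K)=1$, contrary to $2$-edge-connectivity. By Claim~\ref{cl:internal}, each $M_i$ meets at most three pockets. So there are at most $3r$ pockets.

Let $B$ be the set of vertices of $Z$ in no pocket; note that $x\in B$. Let $X$ consist of $\delta(B)$ and the active edges in $E(B)$. Then $(X,\gamma')$ is a certificate for $B$, and its value is the number of ends in $B$ of edges of $X$. Unused edges contribute nothing, by Claim~\ref{cl:unused}. The edges of $M_1,\dots,M_r$ contribute at most $\mu(B)$, by Claim~\ref{cl:internal}. An edge of $Z$ contributes only if it joins $B$ to a pocket. Summing over the pockets $K$, the value is at most
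\[
\mu(B)+\sum_K d_Z(K)=\mu(B)+\sum_K\bigl(\mu(K)+1\bigr)\le 2r+3r.\qedhere
\]
\end{proof}

\section{Finding trails with prescribed labels}
\label{sec:trails}

From now on $\Gamma$ is finite. We prove the rerouting lemma and deduce the local form of the structure theorem from it.

\begin{lemma}
\label{lem:reroute}
Let $P_1,\dots,P_m$ be edge-disjoint trails in a $\Gamma$-labeled graph $(G,\gamma)$, and let $\mathcal Q$ be a set of more than $2m|\Gamma|$ edge-disjoint circuits at a vertex $x$. Then there are $m$ edge-disjoint trails, with the same tails, heads, and labels as $P_1,\dots,P_m$, which are all edge-disjoint from some one circuit in $\mathcal Q$.
\end{lemma}

\begin{proof}
A \emph{segment} is a trail with one edge, or a nontrivial subtrail of $Q$ or $Q^{-1}$ for some $Q\in\mathcal Q$. Among all systems $P_1,\dots,P_m$ of edge-disjoint trails with the given tails, heads, and labels, and all ways of cutting them into segments, choose one with the fewest segments in total. Suppose that every $Q\in\mathcal Q$ shares an edge with the system.

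Fix $Q\in\mathcal Q$. The chosen segments which share an edge with $Q$ occupy edge-disjoint intervals of $Q$. Let $S$ be the earliest one along $Q$, and write the trail containing it as $P_i=ASD$. Let $Q'$ and $Q''$ be the initial parts of $Q$ which stop at the tail and at the head of $S$, so that either $Q''=Q'S$ or $Q'=Q''S^{-1}$. They use no edge of the system outside $S$. In both cases $\gamma(Q'')=\gamma(Q')\gamma(S)$, so we may define
\[
g=\gamma(A)\gamma(Q')^{-1}=\gamma(AS)\gamma(Q'')^{-1}.
\]

There are only $m|\Gamma|$ possible pairs $(i,g)$, so three circuits $Q_1,Q_2,Q_3$ give the same pair. Index the objects above accordingly, with $S_1,S_2,S_3$ in this order along $P_i$. Replace $P_i$ by
\[
A_1\,(Q_1')^{-1}\,Q_3''\,D_3.
\]
The two middle parts are edge-disjoint, and they use no edge of the old system outside the discarded segments $S_1$ and $S_3$. So we again have edge-disjoint trails with the same tails and heads. The new trail has label
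\[
g\,\gamma(Q_3'')\gamma(D_3)=\gamma(A_3S_3)\gamma(D_3)=\gamma(P_i).
\]
But at least three segments have been replaced by at most two, a contradiction.
\end{proof}

\begin{thm}
\label{thm:local}
Let $(G,\gamma)$ be a $2$-edge-connected $\Gamma$-labeled graph, let $x\in V(G)$, and let $z_1,\dots,z_m\in V(G)\setminus\{x\}$, not necessarily distinct, satisfy $\lambda(x,z_i)\ge m$. Suppose that no set containing $x$ has a certificate of value at most $10m|\Gamma|(|\Gamma|-1)$. Then for all $g_1,\dots,g_m\in\Gamma$ there are edge-disjoint trails $P_1,\dots,P_m$ such that $P_i$ runs from $x$ to $z_i$ and has label $g_i$.
\end{thm}

\begin{proof}
Call $g\in\Gamma$ \emph{frequent} if there are more than $2m|\Gamma|$ edge-disjoint circuits at $x$ with label $g$, and let $\Lambda$ be the subgroup generated by the frequent elements. A family of edge-disjoint circuits at $x$ with labels outside $\Lambda$ has at most $2m|\Gamma|(|\Gamma|-1)$ members. So $\Lambda=\Gamma$, by Lemma~\ref{lem:packing}. As $\Gamma$ is finite, each of its elements is a product of frequent elements.

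Theorem~\ref{thm:menger} gives edge-disjoint trails $P_1,\dots,P_m$ with the required ends. Given an index $i$ and a frequent element $g$, use Lemma~\ref{lem:reroute} to make these trails edge-disjoint from some circuit $Q$ at $x$ with label $g$, and then replace $P_i$ by $QP_i$. This multiplies the label of $P_i$ on the left by $g$ and preserves the other labels. By repeating this step we can give each trail any label we wish.
\end{proof}

\section{Proving the structure theorem}
\label{sec:structure}

Fix a $\Gamma$-labeled graph $(G,\gamma)$ and a positive integer $t$. Call a set of vertices \emph{light} if it has a certificate of value at most $t$, and let $W$ be the union of all light sets. A light set $B$ has $d(B)\le t$. Moreover,
\begin{equation}
\label{eq:light}
\text{if $B$ is light, $A\subseteq B$, and $d(A)\le d(B)$, then $A$ is light,}
\end{equation}
because a certificate $(X,\gamma')$ for $B$ yields the certificate $(\delta(A)\cup(X\cap E(A)),\gamma')$ for~$A$.

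\begin{lemma}
\label{lem:decomposition}
The graph $G$ has a tree-cut decomposition of adhesion at most $t$ in which every bag either is light, or is disjoint from $W$ and has $\lambda(u,v)>t$ for every two of its vertices $u$ and $v$.
\end{lemma}

\begin{proof}
Cover $W$ by light sets of minimum total size. If two of them, $A$ and $B$, intersect, then by~\eqref{eq:posi} we may assume that $d(A\setminus B)\le d(A)$, and by~\eqref{eq:light} we could replace $A$ by $A\setminus B$. So $W$ has a partition into nonempty light sets. Choose one with as many parts as possible.

Let $u,v\notin W$ be distinct, and let $\delta(Y)$ be a minimum cut separating them. We show that it splits no part $B$. The set $Y\setminus B$ also separates $u$ from $v$, so $d(Y\setminus B)\ge d(Y)$, and~\eqref{eq:posi} gives $d(B\setminus Y)\le d(B)$. The same argument for the complement of $Y$ gives $d(B\cap Y)\le d(B)$. Thus $B\setminus Y$ and $B\cap Y$ are both light, and one of them is empty by the choice of the partition.

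Form $G'$ by shrinking each part to a single vertex. By the previous paragraph, $\lambda_{G'}(u,v)=\lambda_G(u,v)$ for distinct $u,v\notin W$. Apply Theorem~\ref{thm:GH} to $G'$ and contract every tree edge of weight greater than $t$. This gives a tree-cut decomposition of $G'$ of adhesion at most $t$ in which $\lambda_{G'}(u,v)>t$ for any two vertices in the same bag. Each shrunken part has degree at most $t$, so it is alone in its bag. Expanding the parts gives the required decomposition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the decomposition from Lemma~\ref{lem:decomposition}, and fix a certificate of value at most $t$ for each light bag $B$. Only shifts at vertices of $B$ affect the labels on $E(B)$, and the bags are disjoint. Hence one shifting $\gamma'$ serves for all of these certificates.

Suppose that some bag is not light and has more than $n$ vertices. Choose a vertex $x$ in it and an injection $\varphi$ from $V(H)$ to its other vertices. Put $m=2|E(H)|\le 2kn$. Then $\lambda(x,\varphi(v))>t\ge m$ for all $v\in V(H)$. Also, $x\notin W$ and $t\ge 10m|\Gamma|(|\Gamma|-1)$, so Theorem~\ref{thm:local} applies at $x$.

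Orient the edges of $H$ arbitrarily. Theorem~\ref{thm:local} provides $m$ edge-disjoint trails, two for each oriented edge $\vec e$ from $u$ to $v$: a trail $P_e$ from $x$ to $\varphi(u)$ with label $1$, and a trail $P'_e$ from $x$ to $\varphi(v)$ with label $\gamma_H(\vec e)$. The trails $P_e^{-1}P'_e$ are nontrivial, and together with $\varphi$ they form an immersion of $(H,\gamma_H)$ in $(G,\gamma)$. This contradiction shows that every bag is light or has at most $n$ vertices.
\end{proof}

\end{document}
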